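\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Farrell-Jones Conjecture for graphs of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 18F25; Secondary 19A31, 19B28, 19G24, 20E08}
\keywords{Farrell-Jones Conjecture, graphs of abelian groups, Baumslag-Solitar groups, divisible groups, square complexes}

\begin{abstract}
Gandini, Meinert and R\"uping proved the Farrell-Jones Conjecture for the fundamental group of an arbitrary graph of abelian groups. We give a short proof of their theorem that needs neither a reduction to finitely generated vertex groups nor a case distinction.
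\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak{C}$ consist of those groups whose wreath product with every finite group satisfies the K- and L-theoretic Farrell-Jones Conjecture, with coefficients in additive categories and relative to the virtually cyclic subgroups \cite[Definition~2.15]{W15}. Wegner \cite{W15} proved that $\mathfrak{C}$ contains the solvable groups, and Gandini, Meinert and R\"uping \cite{GMR} used this to show that it contains the fundamental groups of graphs of abelian groups. They reduce in three steps to a finite graph of finitely generated groups, map its fundamental group to some $\mathbb{Q}^m\rtimes F_n$, and examine the preimages of torsion-free cyclic subgroups. These are of two kinds. Some act on a tree with finite stabilizers. The others are shown to lie in the fundamental group of a tree of abelian groups, which is handled by repeated equivariant gluing of CAT(0) spaces.

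We keep their idea of mapping to an abelian-by-free group, and use the same facts about $\mathfrak{C}$ (Theorem~\ref{thm:facts}), but replace both halves of the argument. First, we put all vertex groups into one divisible group $D$ and write down, for each edge, an automorphism of $D\oplus D$ that realizes the edge relation. This yields a homomorphism to $(D\oplus D)\rtimes F$, with $F$ free, that is injective on the vertex groups. Second, we observe that the preimage of any torsion-free cyclic subgroup then acts freely on the product of the Bass-Serre tree with a line. By the link condition it is a directed colimit of CAT(0)-groups (Proposition~\ref{prop:tree times line}). These two steps give the theorem in full:

\begin{maintheorem}[\cite{GMR}]
If all vertex groups of a graph of groups $(\Gamma,\mathcal{G})$ are abelian, then $\pi_1(\Gamma,\mathcal{G})\in\mathfrak{C}$.
\end{maintheorem}

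The graph and the groups may have any cardinality, and the groups may have torsion. Taking $\Gamma$ finite and all groups infinite cyclic gives the following special case.

\begin{corollary}
The class $\mathfrak{C}$ contains every generalized Baumslag-Solitar group.
\end{corollary}

For the Baumslag-Solitar groups themselves this is also due, independently, to Farrell and Wu \cite{FW}.

\begin{remark}
Two earlier papers come close to our two steps. Roushon showed that the vertex groups of a tree of finitely generated abelian groups embed in the abelianization of its fundamental group \cite[Lemma~3.3]{R}. He also reduced the conjecture for graphs of such groups to abelian-by-cyclic and free-by-cyclic groups \cite[Proposition~2.3]{R}. The latter are now known to lie in $\mathfrak{C}$ \cite{BFW,BKW}, but the proof for kernels of infinite rank invokes the Main Theorem \cite[Lemma~2.1]{BKW}. For countable groups, the last assertion of Proposition~\ref{prop:tree times line} can be deduced from the work of Gandini and R\"uping on balanced graphs of cyclic groups \cite[Lemmas~2.3--2.5]{GR}, which proceeds through central subgroups, virtually free quotients and free products. None of these results is used below.

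The devices that we use instead are classical. The automorphisms of $D\oplus D$ come from the elementary matrix trick familiar from the lemmas of Whitehead and Schanuel. Conjugation along a maximal tree is taken from \cite[I.5.1]{S}. It is also well known that nonpositive curvature passes to subcomplexes in dimension two.
\end{remark}

\section{Facts about the Farrell-Jones Conjecture}

A \emph{CAT(0)-group} is a group acting properly, cocompactly and isometrically on a finite-dimensional CAT(0) space. We count the trivial group as torsion-free cyclic. All that we need to know about the conjecture is contained in the next statement.

\begin{theorem}[\cite{BL,W12,W15}]\label{thm:facts}
The following hold.
\begin{enumerate}
\item\label{fact:cat} Every CAT(0)-group belongs to $\mathfrak{C}$.
\item\label{fact:solvable} Every solvable group belongs to $\mathfrak{C}$.
\item\label{fact:colimit} The colimit of a directed system of groups in $\mathfrak{C}$ belongs to $\mathfrak{C}$. The structure maps need not be injective.
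\item\label{fact:extension} If $\phi\colon G\to Q$ is a homomorphism with $Q\in\mathfrak{C}$, and $\phi^{-1}(C)\in\mathfrak{C}$ for all torsion-free cyclic $C\leq Q$, then $G\in\mathfrak{C}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Without wreath products, (\ref{fact:cat}) is proved in \cite{BL,W12}, and (\ref{fact:solvable}) is proved for virtually solvable groups in \cite[Theorem~1.1]{W15}. Both classes of groups are closed under wreath products with finite groups. Property (\ref{fact:colimit}) is part of \cite[Proposition~2.17]{W15}, as is closure under subgroups. The latter lets us replace $Q$ by $\phi(G)$ in (\ref{fact:extension}), which is then \cite[Proposition~2.22]{W15}.
\end{proof}

\begin{corollary}\label{cor:abelian-by-free}
If $A$ is abelian and $F$ is free, then every semidirect product $A\rtimes F$ belongs to $\mathfrak{C}$.
\end{corollary}

\begin{proof}
The group $F$ is a directed union of free groups of finite rank, so $F\in\mathfrak{C}$ by properties (\ref{fact:cat}) and (\ref{fact:colimit}). Under $A\rtimes F\to F$ a cyclic subgroup $C$ pulls back to the solvable group $A\rtimes C$. Now use properties (\ref{fact:solvable}) and (\ref{fact:extension}).
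\end{proof}

\begin{remark}
Property (\ref{fact:solvable}) enters only here, and only for subgroups of groups $A\rtimes\mathbb{Z}$ with $A$ abelian. Since $A\rtimes\mathbb{Z}$ is the fundamental group of a loop with vertex and edge group $A$, any proof of the Main Theorem has to quote or reprove this part of Wegner's theorem.
\end{remark}

\section{Graphs of groups}

We follow Serre \cite[I.5]{S}, in the notation of \cite{GMR}. Each edge $e$ of a connected graph $\Gamma$ runs from a vertex $\iota(e)$ to a vertex $\tau(e)$ and has a reverse $\overline{e}\neq e$. A \emph{graph of groups} $(\Gamma,\mathcal{G})$ provides vertex groups $G_v$, edge groups $G_e=G_{\overline{e}}$ and monomorphisms $\alpha_e\colon G_e\to G_{\iota(e)}$. Fix a maximal tree $T\subseteq\Gamma$. The \emph{fundamental group} $\pi_1(\Gamma,\mathcal{G})$ is obtained from the free product of the $G_v$ and the free group on $E(\Gamma)$ by imposing
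\begin{equation}\label{eq:relations}
\overline{e}=e^{-1},\qquad e\,\alpha_{\overline{e}}(s)\,e^{-1}=\alpha_e(s)\quad(s\in G_e),\qquad e=1\ \text{ if }e\in E(T),
\end{equation}
for all $e\in E(\Gamma)$. It contains the $G_v$ as subgroups. It acts without inversions on a tree, the \emph{Bass-Serre tree}, whose vertex stabilizers are the conjugates of the $G_v$.

\begin{proposition}\label{prop:tree times line}
Let a group $H$ act without inversions on a tree $X$, and let $\chi\colon H\to\mathbb{Z}$ be a homomorphism that is injective on every vertex stabilizer. Then $H$ is a directed colimit of CAT(0)-groups. In particular, $H\in\mathfrak{C}$.
\end{proposition}

A \emph{square complex} is obtained from a graph by attaching Euclidean unit squares along closed edge paths of length four. The \emph{link} of a vertex is the graph with a vertex for each end of an edge, and an edge for each corner of a square, at that vertex. We need Gromov's criterion in its simplest form.

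\begin{theorem}[Link condition {\cite[II.5.4 and II.5.6]{BH}}]\label{thm:link}
Let $K$ be a finite connected square complex whose links contain no cycles of length less than four. Then the universal cover of $K$ is CAT(0), so $\pi_1(K)$ is a CAT(0)-group.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:tree times line}]
Subdivide $\mathbb{R}$ at the integers. Then $X\times\mathbb{R}$ is a contractible square complex whose links are complete bipartite graphs. Let $H$ act on it by
\[h\cdot(x,r)=(hx,\,r+\chi(h)).\]
If $h$ preserves a cell, then $\chi(h)=0$ and $h$ fixes a vertex of $X$, so $h=1$. The quotient $Y=H\backslash(X\times\mathbb{R})$ is therefore a square complex with fundamental group $H$, and its links are again complete bipartite graphs.

Fix a vertex $y\in Y$. The finite connected subcomplexes $K\subseteq Y$ containing $y$ are directed by inclusion. Every loop and every homotopy of loops in $Y$ lies in one of them, so
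\[H\cong\pi_1(Y,y)\cong\operatorname{colim}_K\pi_1(K,y).\]
A link in $K$ is a subgraph of a complete bipartite graph and thus has no cycle of length less than four. By Theorem~\ref{thm:link} each $\pi_1(K,y)$ is a CAT(0)-group, and properties (\ref{fact:cat}) and (\ref{fact:colimit}) give $H\in\mathfrak{C}$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of the Main Theorem]
We first construct a homomorphism from $G=\pi_1(\Gamma,\mathcal{G})$ to an abelian-by-free group that is injective on each vertex group.

Embed $\bigoplus_v G_v$ in a divisible abelian group $D$, and put $A=D\oplus D$. As $D$ is an injective $\mathbb{Z}$-module and $\alpha_e$ is a monomorphism, for each edge $e$ there is an endomorphism $f_e$ of $D$ with $f_e\circ\alpha_e=\alpha_{\overline{e}}$. Define automorphisms of $A$ by
\[\sigma_e(x,y)=(x,\,y+f_e(x)),\qquad \kappa(x,y)=(y,x),\qquad \rho_e=\sigma_e^{-1}\circ\kappa\circ\sigma_{\overline{e}}.\]
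Then $\rho_{\overline{e}}=\rho_e^{-1}$, and for $s\in G_e$ the three factors of $\rho_e$ act as follows:
\[(\alpha_{\overline{e}}(s),0)\ \longmapsto\ (\alpha_{\overline{e}}(s),\alpha_e(s))\ \longmapsto\ (\alpha_e(s),\alpha_{\overline{e}}(s))\ \longmapsto\ (\alpha_e(s),0).\]
Let the free group $F=\langle\, t_e,\ e\in E(\Gamma)\mid t_{\overline{e}}=t_e^{-1}\rangle$ act on $A$ by $t_e\mapsto\rho_e$. In $A\rtimes F$ we have
\begin{equation}\label{eq:conjugation}
t_e\,(\alpha_{\overline{e}}(s),0)\,t_e^{-1}=(\alpha_e(s),0)\qquad\text{for all }e\in E(\Gamma),\ s\in G_e.
\end{equation}

Choose a base vertex of $\Gamma$. For a vertex $v$ let $w_v=t_{e_1}\cdots t_{e_k}\in F$, where $e_1,\ldots,e_k$ is the reduced path in $T$ from the base vertex to $v$. Set
\[\phi(g)=w_v\,(g,0)\,w_v^{-1}\quad(g\in G_v),\qquad \phi(e)=w_{\iota(e)}\,t_e\,w_{\tau(e)}^{-1}\quad(e\in E(\Gamma)).\]
This respects the three relations in \eqref{eq:relations}. The first holds because $t_{\overline{e}}=t_e^{-1}$. The second becomes \eqref{eq:conjugation} conjugated by $w_{\iota(e)}$, since $\alpha_{\overline{e}}(s)\in G_{\tau(e)}$. The third holds because $w_{\iota(e)}t_e=w_{\tau(e)}$ for $e\in E(T)$. We thus obtain a homomorphism
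\[\phi\colon G\to A\rtimes F.\]
By its definition it is injective on each $G_v$, and hence on each conjugate of $G_v$.

Now let $C\leq A\rtimes F$ be torsion-free cyclic, and identify $C$ with a subgroup of $\mathbb{Z}$. The group $H=\phi^{-1}(C)$ acts on the Bass-Serre tree, and $\phi|_H\colon H\to\mathbb{Z}$ is injective on every vertex stabilizer. So $H\in\mathfrak{C}$ by Proposition~\ref{prop:tree times line}. Since $A\rtimes F\in\mathfrak{C}$ by Corollary~\ref{cor:abelian-by-free}, property (\ref{fact:extension}) shows that $G\in\mathfrak{C}$.
\end{proof}

\end{document}
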